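\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\DD}{\mathcal D}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\scl}{scl}

\begin{document}

\title{Eta invariants, quasimorphisms and random $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a closed hyperbolic $3$-manifold along an incompressible surface of genus $g$ and reglue it by a mapping class. We show that the $\eta$-invariant changes by the value of a quasimorphism on the mapping class group, up to an error linear in $g$. In particular, the $\eta$-invariant of hyperbolic mapping tori is itself a quasimorphism. As an application, we prove a central limit theorem for the $\eta$-invariant of random mapping tori and of random Heegaard splittings.
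\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $Y$ be a closed oriented hyperbolic $3$-manifold. By Mostow rigidity, the Atiyah--Patodi--Singer $\eta$-invariant \cite{APS} of its odd signature operator is a topological invariant $\eta(Y)\in\R$. It refines the Chern--Simons invariant, which Yoshida \cite{Yo} showed to be the imaginary part of a complex volume. Meyerhoff and Neumann \cite{MN} described its behaviour under long Dehn fillings of a fixed manifold. Meyerhoff and Ruberman \cite{MR} computed its change under regluing along a surface by certain mapping classes of finite order. A general mapping class changes the hyperbolic metric everywhere, and these methods no longer apply.

Dunfield and Thurston \cite{DT} proposed to study the $3$-manifolds produced by a random walk of length $n$ on the mapping class group. Maher \cite{Ma1,Ma2} proved that they are hyperbolic with probability tending to one. Viaggi \cite{Vi} proved a law of large numbers for their volume. Dunfield and Wong \cite{DW} found the limit law of their quantum invariants. For the $\eta$-invariant, Cha's bounds on $\rho$-invariants \cite{Cha} give $|\eta|\leqslant Cn$. To our knowledge, neither a limit law nor the true order of magnitude was known.

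In genus one there is a classical model. The $\eta$-invariant of torus bundles is governed by the Meyer function on $\mathrm{SL}_2(\Z)$, whose coboundary is the signature cocycle \cite{Me,At}. It is a quasimorphism, at bounded distance from a multiple of the Rademacher function \cite{BG}. For $g\geqslant3$ the signature cocycle is not a coboundary, and Meyer functions have been constructed only in restricted settings, such as the hyperelliptic subgroup (see \cite{Ku}). Gambaudo and Ghys \cite{GG} obtained quasimorphisms on braid groups from twisted signatures. Cochran, Harvey and Horn \cite{CHH} proved that $\rho$-invariants attached to a characteristic quotient of the surface group are quasimorphisms on the subgroup acting trivially on that quotient.

In this paper we show that the hyperbolic $\eta$-invariant plays the role of the Meyer function on the whole mapping class group, in every genus, and we determine its limit law. We do not know of a printed conjecture predicting either statement.

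We turn to the precise results. Let $\Sigma$ be a closed connected oriented surface of genus $g\geqslant2$, and let $\Mod(\Sigma)$ be its mapping class group. For $\phi\in\Mod(\Sigma)$, set
\begin{equation}
M_\phi=\Sigma\times[0,1]\big/(x,0)\sim(\phi(x),1).
\end{equation}
By Thurston's theorem, $M_\phi$ is hyperbolic exactly when $\phi$ is pseudo-Anosov. If $\Sigma$ is embedded in a closed oriented $3$-manifold $Y$, we write $Y_\phi$ for the result of cutting along $\Sigma$ and regluing by $\phi$. The convention is such that $(\Sigma\times S^1)_\phi=M_\phi$.

A function $\Phi$ on a group is a quasimorphism if $\Phi(ab)-\Phi(a)-\Phi(b)$ is bounded. It is homogeneous if $\Phi(a^n)=n\Phi(a)$ for all $n\in\Z$.

\begin{thm}\label{t1}
There is a homogeneous quasimorphism $\Phi:\Mod(\Sigma)\to\R$ with the following properties.
\begin{enumerate}
\item If $\phi$ is pseudo-Anosov, then $|\eta(M_\phi)-\Phi(\phi)|\leqslant4g-2$. If $\phi$, $\psi$ and $\phi\psi$ are pseudo-Anosov, then
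\begin{equation}\label{e02}
\big|\eta(M_{\phi\psi})-\eta(M_\phi)-\eta(M_\psi)\big|\leqslant4g-2 .
\end{equation}
\item If $\Sigma\subseteq Y$ is incompressible and $Y$, $Y_\phi$ are hyperbolic, then
\begin{equation}
\big|\eta(Y_\phi)-\eta(Y)-\Phi(\phi)\big|\leqslant8g-4 .
\end{equation}
\item For the Dehn twist $T_c$ about any essential simple closed curve $c$, we have $\Phi(T_c)=\pm\frac13$. The sign depends only on orientation conventions.
\end{enumerate}
\end{thm}

We denote stable commutator length in $\Mod(\Sigma)$ by $\scl$.

\begin{cor}\label{c2}
For every $\phi$ we have $\scl(\phi)\geqslant|\Phi(\phi)|/(8g-4)$. In particular, for disjoint essential curves $c_1,\dots,c_k$ and arbitrary integers $n_j$,
\begin{equation}\label{e04}
\scl\big(T_{c_1}^{n_1}\cdots T_{c_k}^{n_k}\big)\geqslant\frac{|n_1+\dots+n_k|}{24g-12}.
\end{equation}
\end{cor}

When all $n_j$ have the same sign, Endo and Kotschick \cite{EK,Ko} obtained \eqref{e04} from Seiberg--Witten theory, with the better denominator $18g-6$. Our proof uses no gauge theory and allows mixed signs. Bestvina, Bromberg and Fujiwara \cite{BBF} characterized the mapping classes with positive $\scl$.

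Next, let $H$ be a handlebody with $\partial H=\Sigma$. Set $N_\phi=H\cup_\phi(-H)$, where $x\in\partial(-H)$ is glued to $\phi(x)\in\partial H$. Let $\mu$ be a finitely supported probability measure whose support generates $\Mod(\Sigma)$ as a semigroup. Let $w_n$ be the product of $n$ independent elements with law $\mu$.

\begin{thm}\label{t3}
For every $\e>0$ there is $C>0$ such that, for all large $n$, the following holds with probability at least $1-\e$. The manifolds $M_{w_n}$ and $N_{w_n}$ are hyperbolic, and
\begin{equation}
\big|\eta(N_{w_n})-\eta(M_{w_n})\big|\leqslant C .
\end{equation}
\end{thm}

There is no such bound for all mapping classes. Indeed, if $c$ bounds a disc in $H$, then $N_{T_c^m\phi}=N_\phi$, whereas $\Phi(T_c^m\phi)$ is unbounded in $m$.

\begin{thm}\label{t4}
There are $\ell\in\R$ and $\sigma>0$ such that, both for $Y_n=M_{w_n}$ and for $Y_n=N_{w_n}$, and for every $x\in\R$,
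\begin{equation}
\lim_{n\to\infty}\mathbb P\Big(Y_n\text{ is hyperbolic and }\frac{\eta(Y_n)-n\ell}{\sigma\sqrt n}\leqslant x\Big)=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-t^2/2}\,dt .
\end{equation}
If $\mu$ is symmetric, then $\ell=0$.
\end{thm}

Thus, for a symmetric walk, the volume has order $n$ and the $\eta$-invariant has order $\sqrt n$.

The proof of Theorem \ref{t1} is short. It is well known that $\eta(Y)$ equals the Cheeger--Gromov $\rho$-invariant \cite{CG} when $Y$ is hyperbolic. The latter can be computed with any metric, so we may take one with a cylindrical neck around $\Sigma$. The gluing defect is then a difference of two signatures, which we bound as in Wall's non-additivity theorem \cite{Wa}. This is the mechanism of \cite{CHH}. What changes is that we let the group vary with the mapping class and use the full fundamental group.

A Heegaard surface is compressible, so Theorem \ref{t3} needs a further argument. We drill out a pants decomposition near each handlebody, following an idea of Feller, Sisto and Viaggi \cite{FSV}. We then compare the $\eta$-invariant of a Dehn filling with a $\rho$-invariant, uniformly in the cusped manifold. This step uses the cone deformations of Hodgson and Kerckhoff \cite{HK1,HK2}, and a computation in the spirit of \cite{Yo,MN}.

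In \S\ref{s1} we prove a gluing estimate and deduce Theorem \ref{t1} and Corollary \ref{c2}. In \S\ref{s2} we treat Dehn filling. In \S\ref{s3} we prove Theorems \ref{t3} and \ref{t4}.

\medskip
\noindent\textbf{Notations.}
Manifolds are oriented, and $-Y$ is $Y$ with the opposite orientation. Invariants of disconnected manifolds are summed over the components. A submanifold is called $\pi_1$-injective if each of its components is. For sets of curves on $\Sigma$, $d(\cdot,\cdot)$ is the least distance between their elements in the curve graph. We write $\DD$ for the set of essential curves that bound discs in $H$.

\section{Gluing of $\eta$-invariants and $\rho$-invariants}\label{s1}

In \S\ref{s11} we recall the two signature theorems. In \S\ref{s12} we prove the gluing estimate. In \S\ref{s13} we apply it to mapping classes.

\subsection{Signature theorems}\label{s11}

Let $(Y,h)$ be a closed Riemannian $3$-manifold. Let $D$ be the odd signature operator on even forms on its universal cover. Set
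\begin{equation}\label{e11}
e(x)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\tr\big(De^{-tD^2}\big)(x,x)\,dt,\qquad
\eta^{(2)}(Y,h)=\int_Ye(x)\,dx .
\end{equation}

Let $W$ be a compact Riemannian $4$-manifold whose metric is a product near the boundary. By \cite{APS},
\begin{equation}\label{e12}
\sign W=\frac13\int_Wp_1-\eta(\partial W).
\end{equation}
Suppose that $\partial W$ is $\pi_1$-injective. Let $\sign^{(2)}W$ be the von Neumann signature of the intersection form of the universal cover. By \cite{Ra,LS},
\begin{equation}\label{e13}
\sign^{(2)}W=\frac13\int_Wp_1-\eta^{(2)}(\partial W).
\end{equation}

We set $\rho(Y)=\eta(Y,h)-\eta^{(2)}(Y,h)$. This number does not depend on $h$ \cite{CG}, and $\rho(-Y)=-\rho(Y)$. For $\pi_1$-injective $\partial W$, \eqref{e12} and \eqref{e13} give
\begin{equation}\label{e14}
\rho(\partial W)=\sign^{(2)}W-\sign W .
\end{equation}

\begin{lemma}\label{l11}
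If $Y$ is hyperbolic, then $\rho(Y)=\eta(Y)$.
\end{lemma}
\begin{proof}
Each point of $\HH^3$ is fixed by an isometry that reverses the orientation. Such an isometry conjugates $D$ to $-D$. Hence the integrand in \eqref{e11} vanishes.
\end{proof}

\subsection{A cobordism with small signature}\label{s12}

Let $F$ be a closed surface, possibly disconnected. Let $A$, $B$, $B'$ be compact $3$-manifolds with $\partial A=F$ and $\partial B=\partial B'=-F$. Set
\begin{equation}
Y=A\cup_FB,\qquad Y'=A\cup_FB',\qquad Y''=(-B')\cup_FB .
\end{equation}

\begin{prop}\label{p12}
The following estimates hold.
\begin{enumerate}
\item Give $A$, $B$, $B'$ metrics that are products near $F$ and induce the same metric on $F$. Then
\begin{equation}
|\eta(Y)-\eta(Y')-\eta(Y'')|\leqslant\tfrac12b_1(F).
\end{equation}
\item Suppose that $F$ has no spherical component and is $\pi_1$-injective in $A$, $B$ and $B'$. Then
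\begin{equation}
|\rho(Y)-\rho(Y')-\rho(Y'')|\leqslant\tfrac12b_1(F)+\tfrac12|\chi(F)| .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} We construct the cobordism.

Let $S$ be a hexagon, with a metric that has right angles at the corners and is a product near each side. Attach $A\times I$, $(-B)\times I$ and $(-B')\times I$ to $F\times S$ along three alternate sides of $S$. The resulting $4$-manifold $W$ satisfies
\begin{equation}
\partial W=Y\sqcup(-Y')\sqcup(-Y'').
\end{equation}
It retracts onto $A\cup B\cup B'$, where the three pieces are glued along $F$. We may assume that $W$ is connected.

In case (1), $W$ inherits a metric. Locally it is the product of two surfaces, or of a $3$-manifold and an interval. Hence its form $p_1$ vanishes identically. The boundary carries the given metrics with cylinders inserted along $F$. Changing the length of such a cylinder does not change $\eta$, by \eqref{e12} and the same vanishing of $p_1$. Therefore
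\begin{equation}\label{e19}
\eta(Y)-\eta(Y')-\eta(Y'')=-\sign W .
\end{equation}

In case (2), $\pi_1W$ is the fundamental group of a graph of groups, and each boundary component corresponds to a connected subgraph. So $F$ and $\partial W$ are $\pi_1$-injective in $W$. By \eqref{e14},
\begin{equation}\label{e110}
\rho(Y)-\rho(Y')-\rho(Y'')=\sign^{(2)}W-\sign W .
\end{equation}

\noindent\textbf{Step 2.} We bound the two signatures.

Take homology with coefficients either in $\R$, or in the algebra of operators affiliated to the von Neumann algebra of $\pi_1W$. In the second case we use von Neumann dimension, which is additive in exact sequences and invariant under duality \cite[Chapter 8]{Lu}.

The intersection form vanishes on the image of $H_2(\partial W)$. That image contains the images of $H_2(A\cup B)$ and $H_2(B')$. By the Mayer--Vietoris sequence for $(A\cup B)\cup_FB'$, the quotient of $H_2(W)$ by these two images embeds in
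\begin{equation}
L=\ker\big(H_1(F)\to H_1(B')\big).
\end{equation}
So the absolute value of the signature is at most $\dim L$.

The module $L$ is the image of $H_2(B',F)\to H_1(F)$. Poincar\'e duality identifies this map with $H^1(B')\to H^1(F)$, whose rank is $\dim H_1(F)-\dim L$. Thus $\dim L=\frac12\dim H_1(F)$.

With real coefficients, $\dim H_1(F)=b_1(F)$. With the second choice, $\dim H_1(F)$ is the first $L^2$-Betti number of $F$, because $F$ is $\pi_1$-injective. It equals $|\chi(F)|$. Together with \eqref{e19} and \eqref{e110}, this proves Proposition \ref{p12}.
\end{proof}

\subsection{Proofs of Theorem \ref{t1} and Corollary \ref{c2}}\label{s13}

\begin{prop}\label{p13}
Let $\Sigma$ be a connected $\pi_1$-injective surface of genus $g\geqslant1$ in a closed $3$-manifold $Y$. For every $\phi\in\Mod(\Sigma)$,
\begin{equation}\label{e112}
\big|\rho(Y_\phi)-\rho(Y)-\rho(M_\phi)\big|\leqslant4g-2 .
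\end{equation}
\end{prop}
\begin{proof}
Let $A$ be the complement of an open collar of $\Sigma$, so that $F$ consists of two copies of $\Sigma$. Let $B$ and $B'$ be the mapping cylinders of $\phi$ and of the identity. The three closed manifolds of \S\ref{s12} are then $Y_\phi$, $Y$ and $M_\phi$. We have $b_1(F)=4g$ and $|\chi(F)|=4g-4$, so Proposition \ref{p12}(2) gives \eqref{e112}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Set $r(\phi)=\rho(M_\phi)$. This function is invariant under conjugation, and $r(\phi^{-1})=-r(\phi)$. Applying \eqref{e112} to the fibre of a mapping torus, we obtain
\begin{equation}\label{e113}
|r(\phi\psi)-r(\phi)-r(\psi)|\leqslant4g-2 .
\end{equation}
Hence $\Phi(\phi)=\lim_nr(\phi^n)/n$ exists, $\Phi$ is a homogeneous quasimorphism, and
\begin{equation}\label{e114}
|\Phi-r|\leqslant4g-2 .
\end{equation}
Assertions (1) and (2) follow from Lemma \ref{l11} and \eqref{e112}--\eqref{e114}.

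For (3), consider first the function $r_1$ defined in the same way on $\mathrm{SL}_2(\Z)$. The cobordism $W$ is then a torus bundle over a pair of pants, and $\sign^{(2)}W=0$ by Step 2 above. By \eqref{e110}, the coboundary of $r_1$ is Meyer's signature cocycle, up to sign. As $\mathrm{SL}_2(\Z)$ has finite abelianization, $r_1$ is the Meyer function, up to sign. Its value on the $n$-th power of a Dehn twist $T$ is $\pm n/3+O(1)$ \cite{Me,At}.

Now let $c\subseteq\Sigma$ be essential. The torus $c\times S^1\subseteq\Sigma\times S^1$ is $\pi_1$-injective, and it gives $c$ the same framing as $\Sigma$ does. Regluing along either surface by the $n$-th power of the twist about $c$ is therefore the same surgery on $c$. It produces $M_{T_c^n}$. We have $\rho(\Sigma\times S^1)=0$ by symmetry, so \eqref{e112} in genus one gives
\begin{equation}
|r(T_c^n)-r_1(T^n)|\leqslant2 .
\end{equation}
Dividing by $n$ yields (3), and Theorem \ref{t1} is proved.
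\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By \eqref{e113}, $|r(aba^{-1}b^{-1})|\leqslant4g-2$. So if $\phi^n$ is a product of $h\geqslant1$ commutators, then $|r(\phi^n)|\leqslant(2h-1)(4g-2)$. Dividing by $n$ gives the first assertion. A homogeneous quasimorphism is additive on commuting elements, which gives \eqref{e04}.
\end{proof}

\section{Dehn filling}\label{s2}

In this section we compare the $\eta$-invariant of a long Dehn filling with the $\rho$-invariant of a manifold in which the boundary tori stay incompressible. The statement is in \S\ref{s21}. In \S\ref{s22} we introduce model metrics on the two manifolds. In \S\ref{s23} we compare the model with the hyperbolic metric.

\subsection{Statement and cone deformations}\label{s21}

Let $X$ be a complete hyperbolic $3$-manifold of finite volume with $k\geqslant1$ cusps. Let $X_0$ be the complement of disjoint open cusp neighbourhoods. On the $j$-th boundary torus, choose a homology basis $(s_j,l_j)$. It gives coordinates $(x,y)\in\R^2/\Z^2$, with $x$ running along $s_j$. The curves $s_j$ and $l_j$ act on a horosphere by translations. Let $z_j\in\C\setminus\R$ be the ratio of the translation of $l_j$ to that of $s_j$.

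Set
\begin{equation}
V=D^2\times S^1,\qquad K=\big(\R^2/\Z^2\times[-1,1]\big)\big/(x,y,t)\sim(x+\tfrac12,-y,-t).
\end{equation}
Both have boundary $\R^2/\Z^2$, where $x$ runs along the meridian of $V$. Let $N$ be obtained by attaching a copy of $V$ to each boundary torus of $X_0$. Let $\widehat X$ be obtained by attaching copies of $K$ instead. The boundary of $K$ is $\pi_1$-injective, so $X_0$ is $\pi_1$-injective in $\widehat X$.

\begin{prop}\label{p21}
There are universal constants $\e_0,C_0>0$ such that, if $\sum_j|z_j|\leqslant\e_0$, then $N$ is hyperbolic and
\begin{equation}
|\eta(N)-\rho(\widehat X)|\leqslant C_0k .
\end{equation}
\end{prop}

We first recall what we need from Hodgson and Kerckhoff. The normalized length of $s_j$ is $|\operatorname{Im}z_j|^{-1/2}$. Set $\delta=\sum_j|\operatorname{Im}z_j|$. By \cite[Theorem 1.2]{HK2} and its proof, if $\delta<(7.5832)^{-2}$, then the complete structure deforms to a hyperbolic structure on $N$. The deformation passes through cone structures with angle $\alpha\in(0,2\pi]$ along every core.

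We realize it by hyperbolic metrics $h_\alpha$ on $X_0$, $0\leqslant\alpha\leqslant2\pi$. They are invariant under translations in $(x,y)$ on a collar of $\partial X_0$. They depend smoothly on $\alpha>0$ and converge smoothly to the complete metric $h_0$ as $\alpha\to0$. The complex length of $s_j$ is $i\alpha$. Let $\lambda_j(\alpha)$ be that of $l_j$, with its imaginary part taken in $\R$. Then $|\lambda_j(\alpha)|/\alpha\to|z_j|$ as $\alpha\to0$.

Let $\Lambda=\sum_j|\operatorname{Re}\lambda_j|$ be the total length of the cores. Let $R$ be the largest common radius of disjoint embedded tubes around them. Along the deformation, $R\geqslant\operatorname{arctanh}(1/\sqrt3)$, and there is a universal $C$ such that
\begin{equation}\label{e23}
\Lambda\leqslant C\alpha\delta,\qquad
\frac1{\sinh^2R}\leqslant C\alpha\Lambda,\qquad
\sum_j\big|\alpha\lambda_j'-\lambda_j\big|\leqslant\frac{C\Lambda}{\sinh^2R}.
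\end{equation}
These are the length estimate, the packing estimate for the maximal tubes, and the positivity of the Weitzenb\"ock boundary term. For one cusp see \cite[\S\S2, 4, 5]{HK1}; for several cusps see \cite[\S5]{HK2} and \cite[\S6]{FPS}.

The boundary term inequality is usually stated for the complex numbers $\zeta_j=(\alpha\lambda_j'-\lambda_j)/\operatorname{Re}\lambda_j$. It bounds their mean square, weighted by the core lengths, by $C\sinh^{-4}R$. The last estimate in \eqref{e23} follows from this by the Cauchy--Schwarz inequality. Magid \cite{Mag} used the same inequality to control the twisting for one cusp.

By \eqref{e23}, we have $|(\lambda_j/\alpha)'|\leqslant C^4\alpha\delta^2$. We can therefore fix a universal $\e_0$ such that $\sum_j|z_j|\leqslant\e_0$ implies that the deformation exists and that
\begin{equation}\label{e24}
|\lambda_j(\alpha)|\leqslant1\qquad\text{for all }j\text{ and }\alpha .
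\end{equation}

\subsection{Model metrics}\label{s22}

From now on $X$ is fixed. Each cusp has the form $du^2+e^{-2u}\gamma_0$, $u\geqslant0$, with $\gamma_0$ flat. Choose a smooth path $\gamma(t)$, $0\leqslant t\leqslant1$, of translation invariant metrics on the torus. We require $\gamma(t)=e^{-2t}\gamma_0$ near $t=0$, and $\gamma(t)=dx^2+dy^2$ near $t=1$.

For large $L$, truncate each cusp at $u=L+1$. On $L\leqslant u\leqslant L+1$, replace the metric by
\begin{equation}
du^2+e^{-2L}\gamma(u-L).
\end{equation}
Call the result $A_L$. Give $K$ the flat metric $e^{-2L}(dx^2+dy^2+dt^2)$. Give $V$ the metric $e^{-2L}(\beta+dy^2)$. Here $\beta$ is a fixed rotationally symmetric metric on $D^2$, which near the boundary is a cylinder of circumference one. Attaching these pieces to $A_L$ defines a metric $\widehat g_L$ on $\widehat X$ and a metric $g_L$ on $N$.

The reflection $y\mapsto-y$ is an isometry of $(-K)\cup V$ that reverses the orientation. So this manifold has $\eta=0$, and Proposition \ref{p12}(1) gives
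\begin{equation}\label{e26}
\big|\eta(N,g_L)-\eta(\widehat X,\widehat g_L)\big|\leqslant k .
\end{equation}

\begin{lemma}\label{l22}
As $L\to\infty$, we have $\eta^{(2)}(\widehat X,\widehat g_L)\to0$.
\end{lemma}
\begin{proof}
The tori are $\pi_1$-injective in $\widehat X$. In the universal cover, each modified end is thus replaced by copies of $\R^2\times(\text{interval})$. After rescaling $\R^2$, the metric on the transition region does not depend on $L$, and the rest of the modified end is flat. Hence the universal covers have bounded geometry, uniformly in $L$.

Let $e_L(x)$ be the density in \eqref{e11}. For $t\leqslant1$ its integrand is bounded uniformly in $x$ and $L$ \cite{BF,CG}. So the contribution of $t\leqslant\tau$ is $O(\tau)$. The contribution of $t\geqslant\tau$ is
\begin{equation}\label{e27}
\int_\R\operatorname{sgn}(\xi)\operatorname{erfc}\big(\sqrt\tau\,|\xi|\big)\,d\nu_{x,L}(\xi),
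\end{equation}
where $\nu_{x,L}$ is the local spectral measure of $D$ at $x$. For each $\tau>0$, $\int e^{-\tau\xi^2}d\nu_{x,L}$ is bounded uniformly in $x$ and $L$. Therefore $e_L$ is uniformly bounded.

Fix $x\in X$. As $L\to\infty$, larger and larger balls about a lift of $x$ are isometric to balls of $\HH^3$. By finite propagation speed, $\nu_{x,L}$ converges weakly to the local spectral measure of $\HH^3$. That measure is symmetric. It has no atom at $0$, since $\HH^3$ has no nonzero $L^2$ harmonic forms \cite{Do}. So \eqref{e27} tends to $0$ for every $\tau$, and $e_L(x)\to0$.

The volume of $(\widehat X,\widehat g_L)$ outside a large compact subset of $X$ is small, uniformly for large $L$. The lemma follows by dominated convergence.
\end{proof}

\subsection{Variation along the cone deformation}\label{s23}

\begin{lemma}\label{l23}
There is a universal constant $C$ such that
\begin{equation}
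\limsup_{L\to\infty}\big|\eta(N)-\eta(N,g_L)\big|\leqslant Ck .
\end{equation}
\end{lemma}

\begin{proof}
Write $N=X_0\cup V_1\cup\dots\cup V_k$. The translations in $(x,y)$ extend to a torus action on each solid torus $V_j$. Invariant metrics form a convex set. So we can extend $h_\alpha$ to a family of smooth metrics on $N$ that are invariant on each $V_j$, with $h_0=g_L$ and with $h_{2\pi}$ the hyperbolic metric.

\noindent\textbf{Step 1.} We localize the variation of $\eta$ in the solid tori.

For a metric with Levi-Civita connection $\nabla$, define a connection on $TN\otimes\C$ by
\begin{equation}
\mathcal A_ZZ'=\nabla_ZZ'-i\,Z\times Z',
\end{equation}
where $\times$ is the cross product. Put $\iota_Z=Z\times\cdot\,$. Since $d^\nabla\iota=0$, the curvature of $\mathcal A$ is $R^\nabla-\iota\wedge\iota$. It vanishes wherever the metric is hyperbolic.

The transgression form of $\tr F^2$ from $\nabla$ to $\nabla+\theta$ is
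\[
\tr\big(2\theta\wedge R^\nabla+\theta\wedge d^\nabla\theta+\tfrac23\theta^3\big).
\]
For $\theta=-i\iota$ it is purely imaginary. Let $\mathbb F$ be the curvature of the connection $d\alpha\,\partial_\alpha+\mathcal A_\alpha$ over $N\times[0,2\pi]$. By \eqref{e12},
\begin{equation}\label{e210}
\big|\eta(N)-\eta(N,g_L)\big|=\frac1{24\pi^2}\Big|\operatorname{Re}\int_{N\times[0,2\pi]}\tr\mathbb F^2\Big| .
\end{equation}
Over $X_0$ every $\mathcal A_\alpha$ is flat. There $\mathbb F=d\alpha\wedge\partial_\alpha\mathcal A_\alpha$, and so $\tr\mathbb F^2=0$. Only the solid tori contribute to \eqref{e210}.

\noindent\textbf{Step 2.} We reduce the contribution of $V_j$ to a contour integral.

The orbit space of $V_j\times[0,2\pi]$ is a rectangle $\mathcal R$, with a radial coordinate and the coordinate $\alpha$. Away from the core, use the invariant coordinate frame. The connection takes the form $a+E_x\,dx+E_y\,dy$, with $a$, $E_x$, $E_y$ defined on $\mathcal R$. Intrinsically,
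\begin{equation}
E_x=\nabla\partial_x-i\,\iota_{\partial_x},\qquad E_y=\nabla\partial_y-i\,\iota_{\partial_y}.
\end{equation}
So $E_x$ and $E_y$ extend smoothly over the core. We have
\begin{equation}\label{e212}
\mathbb F=F_a+d_aE_x\wedge dx+d_aE_y\wedge dy+[E_x,E_y]\,dx\wedge dy .
\end{equation}
Consequently,
\begin{equation}
\tr\mathbb F^2=-2\,d\omega\wedge dx\wedge dy,\qquad\text{where }\omega=\tr(E_x\,d_aE_y).
\end{equation}
By Stokes' formula, the contribution of $V_j$ is $\pm2\int_{\partial\mathcal R}\omega$. To be precise, we apply the formula on $\alpha\geqslant\alpha_0$ and let $\alpha_0\to0$.

\noindent\textbf{Step 3.} We estimate $\omega$ on the four sides of $\mathcal R$.

On the side $\alpha=2\pi$ the connection is flat. By \eqref{e212}, $\omega=0$ there.

On the side corresponding to $\partial V_j$, the connection $\mathcal A_\alpha$ is flat, so $E_x$ and $E_y$ commute. They represent the adjoint action of the Killing fields $\partial_x$ and $\partial_y$. Their joint eigenvalues are $(0,0)$ and $\pm(i\alpha,\lambda_j)$. Hence $\omega=2i\alpha\,\lambda_j'(\alpha)\,d\alpha$. Integrating by parts and using \eqref{e24}, we bound this integral by $8\pi$.

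On the side corresponding to the core, $\partial_x=0$. By \eqref{e212}, $E_x$ and $E_y$ again commute. Their joint eigenvalues are $(0,0)$ and $\pm(2\pi i,\kappa(\alpha))$ for some function $\kappa$. Hence $\omega=4\pi i\,d\kappa$. We have $\kappa(2\pi)=\lambda_j(2\pi)$ and $|\kappa(0)|=e^{-L}$. This integral is bounded by $4\pi(1+e^{-L})$.

On the side $\alpha=0$, the form $\omega$ vanishes where $g_L$ is hyperbolic. The rest of this side has bounded length. On it $|E_x|$ is bounded independently of $L$, and $|\partial_y|=O(e^{-L})$. By \eqref{e212}, $|d_aE_y|$ is bounded by the norm of the contraction of the curvature of $\mathcal A_0$ with $\partial_y$. On the transition region this curvature is bounded. On the product piece $V$, we have $R^\nabla(\partial_y,\cdot)=0$. In both cases $|d_aE_y|=O(e^{-L})$, so the integral tends to $0$ as $L\to\infty$.

Summing over $j$ and using \eqref{e210} finishes the proof of Lemma \ref{l23}.
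\end{proof}

\begin{proof}[Proof of Proposition \ref{p21}]
We have $\rho(\widehat X)=\eta(\widehat X,\widehat g_L)-\eta^{(2)}(\widehat X,\widehat g_L)$ for every $L$. Let $L\to\infty$, and combine \eqref{e26} with Lemmas \ref{l22} and \ref{l23}.
\end{proof}

\section{Random mapping classes}\label{s3}

In \S\ref{s31} we show that two long multitwists in the gluing map tie the Heegaard splitting to the mapping torus. In \S\ref{s32} we find such multitwists in a random word. In \S\ref{s33} we deduce the central limit theorem.

\subsection{Drilling two pants decompositions}\label{s31}

Fix a pants decomposition $P=\{c_1,\dots,c_{3g-3}\}$ of $\Sigma$. For $\mathbf m\in\Z^{3g-3}$, set $T^{\mathbf m}=\prod_jT_{c_j}^{m_j}$. We consider mapping classes of the form
\begin{equation}\label{e31}
w=a\,T^{\mathbf m}\,u\,T^{\mathbf m'}\,b .
\end{equation}
View $N_w$ as two handlebodies joined by mapping cylinders of the five factors. Remove a copy of $P$ from a level of each of the two twist factors, and call the result $X$. This manifold has $6g-6$ ends. Since a Dehn twist is a surgery, $X$ depends only on $(a,u,b)$.

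On each end, let $s_j$ be the meridian in $N_w$, and let $l_j$ be the longitude given by the level surface. Then
\begin{equation}\label{e32}
s_j=s_j^0\pm m_jl_j .
\end{equation}
Here $m_j$ is the corresponding entry of $(\mathbf m,\mathbf m')$, and $s_j^0$ does not depend on $(\mathbf m,\mathbf m')$.

\begin{lemma}\label{l31}
Suppose that
\begin{equation}\label{e33}
d(aP,\DD)\geqslant3,\qquad d(P,uP)\geqslant3,\qquad d(b^{-1}P,\DD)\geqslant3 .
\end{equation}
Then $X$ has a complete hyperbolic metric of finite volume. A level surface in the mapping cylinder of $u$ is $\pi_1$-injective in $X$.
\end{lemma}
\begin{proof}
Cut $X$ along the pairs of pants in the two drilled levels. This gives three pieces: $H$ with parabolic locus $aP$, $\Sigma\times I$ with loci $P$ and $uP$ on its two sides, and $-H$ with locus $b^{-1}P$. We check that each is an acylindrical pared manifold with incompressible boundary.

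In the first piece, every essential disc meets every curve of $aP$, by \eqref{e33}. An incompressible annulus whose boundary misses $aP$ has its boundary parallel to curves of $aP$. If it were not boundary parallel, a boundary compression would give an essential disc disjoint from such a curve. This is impossible. The third piece is treated in the same way.

In the second piece there are no essential discs. An essential annulus would be vertical over a curve common to $P$ and $uP$, and there is no such curve.

By Thurston's uniformization theorem \cite{Mo}, each piece has a hyperbolic structure of finite volume whose boundary consists of totally geodesic thrice-punctured spheres. These are rigid, so the structures glue to a complete one on $X$ (see \cite{Ad}). The pairs of pants are $\pi_1$-injective in the pieces. Hence the second piece is $\pi_1$-injective in $X$.
\end{proof}

\begin{lemma}\label{l32}
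Suppose that \eqref{e33} holds, and that the ratios $z_j$ of the bases $(s_j,l_j)$ satisfy $\sum_j|z_j|\leqslant\e_0$. Then $N_w$ is hyperbolic, and
\begin{equation}
\big|\eta(N_w)-\rho(M_w)\big|\leqslant C(a,\mathbf m,\mathbf m',b),
\end{equation}
where the constant does not depend on $u$.
\end{lemma}
\begin{proof}
By Proposition \ref{p21}, $N_w$ is hyperbolic and $|\eta(N_w)-\rho(\widehat X)|\leqslant C_0(6g-6)$.

By Lemma \ref{l31}, the middle level surface is $\pi_1$-injective in $\widehat X$, and hence in each of its two sides. Thus $\widehat X=Y_u$, where $Y$ depends only on $(a,\mathbf m,\mathbf m',b)$ and contains $\Sigma$ as a $\pi_1$-injective surface. By Proposition \ref{p13},
\begin{equation}
\big|\rho(\widehat X)-\rho(M_u)\big|\leqslant|\rho(Y)|+4g-2 .
\end{equation}
Finally, by \eqref{e113},
\begin{equation}
\big|\rho(M_w)-\rho(M_u)\big|\leqslant|r(aT^{\mathbf m})|+|r(T^{\mathbf m'}b)|+8g-4 .
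\end{equation}
Adding the three estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s32}

We use two theorems of Maher. First, $d(\DD,w_n\DD)\to\infty$ in probability \cite{Ma1}. Second, $w_n$ is pseudo-Anosov with probability tending to one \cite{Ma2}. Fix $\e>0$.

\noindent\textbf{Step 1.} We insert random multitwists into the walk.

Choose an integer $m_0$ such that
\begin{equation}\label{e37}
(6g-6)\,m_0^{-1/2}\leqslant\e_0,\qquad(6g-6)\,\frac{2\sqrt{m_0}+1}{m_0}\leqslant\frac\e4 .
\end{equation}
Choose $p\geqslant1$ such that the identity lies in the support of $\mu^{*p}$. Let $\nu$ be the uniform measure on the elements $T^{\mathbf m}$ with $\mathbf m\in\{p,2p,\dots,m_0p\}^{3g-3}$.

Each such element is a product of elements of $\operatorname{supp}\mu$, with the number of factors divisible by $p$. Padding with the identity, we find $q$ such that $\operatorname{supp}\nu\subseteq\operatorname{supp}\mu^{*q}$. Hence
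\begin{equation}
\mu^{*q}=\vartheta\nu+(1-\vartheta)\nu'
\end{equation}
for some $\vartheta\in(0,1)$ and some probability measure $\nu'$. So the product of a block of $q$ steps can be sampled as follows. We declare the block special with probability $\vartheta$. We then sample it from $\nu$ if it is special, and from $\nu'$ otherwise.

Choose $J$ with $2(1-\vartheta)^J\leqslant\e/4$. Let $n_0$ be an integer to be fixed in Step 2. Divide the $n$ steps, in order, into $n_0$ initial steps, $J$ blocks, a middle part, $J$ more blocks, and $n_0$ final steps. Let $a_0$, $u_0$ and $b_0$ be the products over the initial, middle and final steps.

With probability at least $1-\e/4$, each of the two groups of blocks contains a special one. Select the first special block in each group. Then $w_n$ has the form \eqref{e31}, with
\begin{equation}
a=a_0a_1,\qquad u=u_1u_0u_2,\qquad b=b_1b_0 .
\end{equation}
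The elements $a_1,u_1,u_2,b_1$ lie in a finite set that does not depend on $n_0$ or $n$. Conditionally on the choice of the special blocks and on $(a,u,b)$, the entries of $(\mathbf m,\mathbf m')$ are independent and uniform in $\{p,\dots,m_0p\}$.

\noindent\textbf{Step 2.} We verify \eqref{e33}.

The curves of $a_1P$, $u_1^{-1}P$, $u_2P$ and $b_1^{-1}P$ lie within a distance $C_1$ of $\DD$, where $C_1$ does not depend on $n_0$ or $n$. Therefore
\begin{equation}
\begin{split}
d(aP,\DD)&\geqslant d(\DD,a_0\DD)-C_1,\\
d(b^{-1}P,\DD)=d(b_1^{-1}P,b_0\DD)&\geqslant d(\DD,b_0\DD)-C_1,\\
d(P,uP)=d(u_1^{-1}P,u_0u_2P)&\geqslant d(\DD,u_0\DD)-2C_1 .
\end{split}
\end{equation}
The elements $a_0$, $b_0$ and $u_0$ are random walks of lengths $n_0$, $n_0$ and $n-2n_0-2Jq$. By Maher's first theorem we can fix $n_0$ so that, for all large $n$, the three right-hand sides are at least $3$ with probability at least $1-\e/4$.

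\noindent\textbf{Step 3.} We verify the condition on the cusps.

Condition on $(a,u,b)$ satisfying \eqref{e33}. This fixes the hyperbolic manifold $X$. By \eqref{e32}, $1/z_j=\tau_j\pm m_j$, where $\tau_j\in\C$ does not depend on $(\mathbf m,\mathbf m')$. So $|z_j|\leqslant m_0^{-1/2}$ for all but at most $2\sqrt{m_0}+1$ of the $m_0$ possible values of $m_j$. By \eqref{e37}, we have $\sum_j|z_j|\leqslant\e_0$ with conditional probability at least $1-\e/4$.

\noindent\textbf{Step 4.} We conclude.

For large $n$, the hypotheses of Lemma \ref{l32} hold with probability at least $1-3\e/4$. The tuple $(a,\mathbf m,\mathbf m',b)$ ranges over a finite set independent of $n$. So the constant in that lemma is at most some $C$ independent of $n$.

For large $n$, the element $w_n$ is also pseudo-Anosov with probability at least $1-\e/4$. In that case $\rho(M_{w_n})=\eta(M_{w_n})$ by Lemma \ref{l11}. This establishes Theorem \ref{t3}. \qed

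\subsection{Proof of Theorem \ref{t4}}\label{s33}

Set $\ell=\lim_n\mathbb E[\Phi(w_n)]/n$. By a theorem of Bj\"orklund and Hartnick \cite[Theorem 1.1]{BH}, $(\Phi(w_n)-n\ell)/\sqrt n$ converges in law to a centred Gaussian. Its variance is positive unless $|\Phi(w)-n\ell|$ is bounded uniformly over all $n$ and all $w\in\operatorname{supp}\mu^{*n}$.

Suppose that such a bound holds. The identity lies in $\operatorname{supp}\mu^{*pj}$ for every $j\geqslant1$, so $\ell=0$. Every mapping class lies in some $\operatorname{supp}\mu^{*n}$, so $\Phi$ is bounded. This contradicts $\Phi(T_c^m)=\pm m/3$. The variance $\sigma^2$ is therefore positive.

If $\mu$ is symmetric, then $w_n$ and $w_n^{-1}$ have the same law. Since $\Phi(w^{-1})=-\Phi(w)$, we get $\ell=0$.

By Theorem \ref{t1}(1), $\eta(M_{w_n})$ differs from $\Phi(w_n)$ by at most $4g-2$ whenever $M_{w_n}$ is hyperbolic. This gives the assertion for mapping tori. By Theorem \ref{t3}, $(\eta(N_{w_n})-\eta(M_{w_n}))/\sqrt n$ tends to $0$ in probability. This gives the assertion for Heegaard splittings, with the same $\ell$ and $\sigma$. \qed

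\end{document}
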